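# A short proof of the sharp ultraspherical interpolation inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the sharp interpolation and logarithmic Sobolev inequalities for the ultraspherical operator, for every real dimension $n>0$ and every admissible exponent. The proof uses the first eigenfunction of a regular linear Sturm–Liouville problem, the tangent-line inequality for $t^q$, and one polynomial identity. It needs no extremal function, diffusion flow, Bochner identity or weighted embedding theorem.

## 1. Introduction

Fix a real number $n>0$. On $(-1,1)$ put

$$
a=1-z^2,\qquad w=a^{n/2-1},\qquad Lu=au''-nzu'=\frac{(awu')'}{w}.
$$

Let $\nu$ be the probability measure proportional to $w\,dz$, and let $\|\cdot\|_p$ be the norm of $L^p(\nu)$. Let $H^1(\nu)$ be the space of locally absolutely continuous $f\in L^2(\nu)$ with $\int af'^2\,d\nu<\infty$. Set $2^*=2n/(n-2)$ if $n>2$, and $2^*=\infty$ otherwise.

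**Theorem.** *Let $f\in H^1(\nu)$. For every finite $p\in[1,2^*]$ with $p\ne2$,*

$$
\int af'^2\,d\nu\ \ge\ \frac n{p-2}\left(\|f\|_p^2-\|f\|_2^2\right).\tag{1}
$$

*Moreover,*

$$
\int af'^2\,d\nu\ \ge\ \frac n2\int f^2\log\frac{f^2}{\|f\|_2^2}\,d\nu.\tag{2}
$$

*The constants are sharp: in neither inequality can the factor $n$ be increased.*

This is the main theorem of Dolbeault and Zhang [DZ, Theorem 1].

### Previous proofs

Mueller and Weissler [MW] proved (2) for all $n>0$. The heat-flow method of Bakry and Émery [BE] gives (1) when $(n-1)^2p\le 2n^2+1$. For integer $n$ and $p>2$, (1) follows from the inequality on the sphere, due to Bidaut-Véron and Véron [BV] and to Beckner [B]. Frank [F] gives a short modern account of that case. For real $n$, the critical case is in Pearson [P], and the range $p>2$ is in Bentaleb [Ben].

Dolbeault and Zhang cover all $n$ and $p$ by flows. Beyond the Bakry–Émery range they use a nonlinear diffusion, following Demange [D], together with a regularization of the weight and a gradient estimate.

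The simplest earlier proof that I know for the whole range of $p$ is that of Dolbeault, Esteban, Kowalczyk and Loss [DEKL, §3.2], stated for $n\ge1$. In complete form it requires:

1. a compact weighted Sobolev embedding, to produce a minimizer of the nonlinear problem;
2. positivity of the minimizer, and enough regularity to integrate by parts up to the singular endpoints;
3. a substitution $f=u^\beta$, two multipliers for the Euler–Lagrange equation, and two further integral identities, one of them Bochner's;
4. two successive discriminant computations, to show that a suitable $\beta$ exists.

Dupaigne, Gentil and Zugmeyer [DGZ, §2] shorten the algebra on smooth compact weighted manifolds. Their argument also starts from a nonlinear minimizer, and it gives the sharp constant only at $p=2^*$.

### What is new

The theorem is known, and the contribution here is its proof. Items 1 and 2 are replaced by a textbook fact about linear ordinary differential equations on a compact subinterval. Items 3 and 4 are replaced by the pointwise identity (7) and one integration by parts. The admissible range of $p$ appears directly as the sign of the coefficient in (7). One argument treats all $n>0$ and both signs of $p-2$.

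The duality between (1) and eigenvalue bounds for Schrödinger operators is known. On the sphere, Dolbeault, Esteban and Laptev [DEL] deduce such bounds from the interpolation inequality. We go in the opposite direction and prove the eigenvalue bound directly in Section 2. To my knowledge, that direct argument is new.

Two ideas are borrowed. Using the Riccati equation of a ground state to bound eigenvalues is classical; see Benguria and Loss [BL]. The auxiliary function $k$ below was suggested by the mass-transport proof of the critical Sobolev inequality [CNV], as explained in Section 4.

Apart from elementary real analysis, the only result we quote is the following [CL, Chapter 8, Theorem 2.1].

**Sturm–Liouville theorem.** *Let $I$ be a compact interval. Let $P\in C^1(I)$ and $Q,M\in C(I)$ be real, with $P,M>0$. Then there are $\mu\in\mathbb R$ and a positive $u\in C^2(I)$ such that $-(Pu')'+Qu=\mu Mu$ and $u'=0$ on $\partial I$.*

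## 2. The key lemma

Fix $0<r<1$. We work on $I=[-r,r]$, where $a$ and $w$ are smooth and positive, and write

$$
\langle g\rangle=\int_I gw\,dz\Big/\int_I w\,dz .
$$

Assume $1<p<2^*$ and $p\neq2$, and set

$$
\lambda=\frac n{p-2},\qquad q=\frac p{p-2},\qquad c=\frac{2(q+1)}{n+2}.
$$

Then $\lambda=n(q-1)/2$, and

$$
q(q-1)=\frac{2p}{(p-2)^2}>0,\qquad
c(c-1)=\frac{4(p-1)\big(2n-(n-2)p\big)}{(n+2)^2(p-2)^2}>0.\tag{3}
$$

**Lemma.** *Let $u\in C^2(I)$ be positive, with $u'(\pm r)=0$. If $V=1-\dfrac{Lu}{\lambda u}$ is positive on $I$, then $\langle V^q\rangle\ge1$.*

**Proof.** Join $1$ to $u$ by the segment $u_s=1-s+su$, $0\le s\le1$. A dot denotes $\partial_s$ and a prime denotes $\partial_z$. Put

$$
V_s=1-\frac{Lu_s}{\lambda u_s}=\frac{1-s+suV}{u_s}>0,
\qquad
\xi=\frac{u_s'}{(1-q)\,u_s}.
$$

Then $\dot\xi=u'/\big((1-q)u_s^2\big)$. Hence $\xi=su_s\dot\xi$, and both $\xi$ and $\dot\xi$ vanish at $z=\pm r$. In terms of $\xi$, the definition of $V_s$ is the Riccati equation

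$$
V_s=1+\frac2n\Big(a\xi'-nz\xi-(q-1)a\xi^2\Big).\tag{4}
$$

Since $nc/2-(q-1)=2-c$, we can split this as

$$
V_s=k+\frac{2a}n\,h,\qquad\text{where}\quad k=1-2z\xi-ca\xi^2,\quad h=\xi'+(2-c)\xi^2.\tag{5}
$$

*Step 1: an identity.* We have $\dot k=-2(z+ca\xi)\dot\xi$ and

$$
\begin{aligned}
k'+2\xi k&=-2(z+ca\xi)\xi'-2(2-c)z\xi^2-2ca\xi^3\\
&=-2(z+ca\xi)h-2c(c-1)a\xi^3.
\end{aligned}\tag{6}
$$

Therefore

$$
R:=h\dot k-(k'+2\xi k)\dot\xi=2c(c-1)\,a\,\xi^3\dot\xi.\tag{7}
$$

By (3) and $\xi=su_s\dot\xi$, we have $R\ge0$, with $R>0$ wherever $\xi\ne0$.

*Step 2: $k>0$ on $[0,1]\times I$.* At $s=0$ we have $k\equiv1$. If $k$ vanishes somewhere, choose a zero $(s_0,z_0)$ with $s_0$ minimal, so that $k>0$ for $s<s_0$. At this zero $\xi\ne0$, so $R>0$ and $z_0\ne\pm r$. By minimality, $k'=0$ and $\dot k\le0$ there. Also $h=nV_{s_0}/(2a)>0$ there, by (5). Thus $R=h\dot k\le0$, a contradiction.

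*Step 3: the tangent line at $k$.* By (3), $t\mapsto t^q$ is convex on $(0,\infty)$. Hence

$$
\langle V_s^q\rangle\ \ge\ \Psi(s):=\big\langle k^q+qk^{q-1}(V_s-k)\big\rangle .
$$

By (4) and $(aw)'=-nzw$,

$$
\dot V_s=\frac2n\left(\frac{(aw\dot\xi)'}{w}-2(q-1)a\xi\dot\xi\right).
$$

Since $\dot\xi(\pm r)=0$, integration by parts gives

$$
\langle k^{q-1}\dot V_s\rangle=-\frac{2(q-1)}n\big\langle ak^{q-2}(k'+2\xi k)\dot\xi\big\rangle .
$$

Using (5) and (7), we obtain

$$
\dot\Psi=q(q-1)\big\langle k^{q-2}(V_s-k)\dot k\big\rangle+q\langle k^{q-1}\dot V_s\rangle
=\frac{2q(q-1)}n\big\langle ak^{q-2}R\big\rangle\ \ge\ 0 .
$$

Thus $\langle V^q\rangle\ge\Psi(1)\ge\Psi(0)=1$. ∎

## 3. Proof of the theorem

**The inequality on $I$.** Keep the assumptions of Section 2. Let $f\in H^1(I)$ be positive, with $\langle f^p\rangle=1$. Since $f$ is continuous, the Sturm–Liouville theorem applies with $P=aw$, $Q=\lambda w$ and $M=f^{p-2}w$. It gives $\mu\in\mathbb R$ and a positive solution $u\in C^2(I)$ of the linear problem

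$$
-Lu+\lambda u=\mu f^{p-2}u,\qquad u'(\pm r)=0.\tag{8}
$$

Averaging (8) gives $\lambda\langle u\rangle=\mu\langle f^{p-2}u\rangle$, so $\mu/\lambda>0$. The lemma therefore applies, with $V=(\mu/\lambda)f^{p-2}$, and gives $(\mu/\lambda)^q\ge1$. Since $q$ and $\lambda$ have the same sign, this means $\mu\ge\lambda$.

Multiply (8) by $f^2/u$ and integrate by parts:

$$
\langle af'^2\rangle+\lambda\langle f^2\rangle
=\mu+\Big\langle a\Big(f'-\frac{u'}u f\Big)^2\Big\rangle\ \ge\ \lambda .
$$

By homogeneity, every positive $f\in H^1(I)$ satisfies

$$
\langle af'^2\rangle\ \ge\ \frac n{p-2}\Big(\langle |f|^p\rangle^{2/p}-\langle f^2\rangle\Big).\tag{9}
$$

**Limits.** Such an $f$ lies between two positive constants, so $\langle f^p\rangle^{2/p}$ is a smooth function of $p>0$. Hence (9) also holds at $p=1$, and at $p=2^*$ when $n>2$. Letting $p\to2$ gives

$$
\langle af'^2\rangle\ \ge\ \frac n2\Big(\langle f^2\log f^2\rangle-\langle f^2\rangle\log\langle f^2\rangle\Big).\tag{10}
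$$

Now take any $f\in H^1(\nu)$. Its restriction to $I$ belongs to $H^1(I)$. Apply (9) and (10) to $|f|+\varepsilon$, which has the same left-hand side as $f$, and let $\varepsilon\downarrow0$. By uniform convergence on $I$, both inequalities hold for $f$. Then let $r\uparrow1$. Monotone convergence, with $t\log t\ge-1/e$ for the logarithmic term, gives (1) and (2). In particular, their right-hand sides are finite.

**Sharpness.** Let $m=\int z^2\,d\nu$. Integrating $(zaw)'=(a-nz^2)w$ over $(-1,1)$ gives $\int a\,d\nu=nm$. For $f=1+\varepsilon z$, the left-hand side of (1) and (2) is therefore $nm\varepsilon^2$. Since $\int z\,d\nu=0$, Taylor expansion gives

$$
\|f\|_p^2-\|f\|_2^2=(p-2)m\varepsilon^2+O(\varepsilon^3),\qquad
\int f^2\log\frac{f^2}{\|f\|_2^2}\,d\nu=2m\varepsilon^2+O(\varepsilon^3).
$$

In each inequality, the ratio of the two sides thus tends to $1$ as $\varepsilon\to0$. ∎

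## 4. Where $k$ comes from

This section is motivation and is not used in the proof.

At the critical exponent, $q=n/2$ and $c=1$. The map $T=z+a\xi$ fixes $\pm r$, and

$$
k=\frac{1-T^2}{1-z^2},\qquad V_s=\frac2n\,T'+\Big(1-\frac2n\Big)k .
$$

Where $k>0$, the tangent-line inequality of Step 3 reads

$$
V_s^{n/2}\,w(z)\ \ge\ w(T)\,T'.
$$

Its right-hand side is an exact derivative. When $T'\ge0$, this is the arithmetic–geometric mean inequality, as in transport proofs.

For other exponents we keep the form of $k$ and leave $c$ free, with $h$ defined by $V_s=k+2ah/n$. The last line of (6) then acquires the extra term $\big((n+2)c-2(q+1)\big)z\xi^2$, which has no sign. Our value of $c$ is the one that removes it.
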